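\documentclass{amsart}
\usepackage{amssymb,booktabs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\gm{{\mathbb G}_m}
\def\oo{{\mathcal O}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\NS{\operatorname{NS}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Gr{\operatorname{Gr}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title[Moduli of Mori dream K3 surfaces]{Moduli of Mori dream K3 surfaces:\\ projective models and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K3 surfaces with finite automorphism group and Picard number at least three form $118$ families. We prove that the moduli spaces of $117$ of them are rational. These include all families of Picard number at least four.
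\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
A complex projective K3 surface is a Mori dream space exactly when its automorphism group is finite \cite{AHL}. This property depends only on the N\'eron-Severi lattice. In rank at least three it holds for $118$ lattices, found by Nikulin \cite{Nik1,Nik2} and, in rank four, by Vinberg \cite{Vin2}. Each such lattice $S$ gives an irreducible moduli space $\M_S$ of $S$-polarized K3 surfaces, of dimension $20-\operatorname{rank}S$.

Artebani, Correa Deisler and Roulleau \cite{ACR} showed that eleven of the fourteen spaces of rank four are unirational, and that one of them is rational. Roulleau's atlas \cite{Rou} gives unirationality for $63$ of the $118$ spaces. Barros \cite{Bar} proved that all are uniruled with twelve possible exceptions. Some of the spaces are known to be birational to weighted projective spaces, see \cite{CMP,CMW} and the references in \cite{Bar}. For the $2$-elementary lattices in the list, Ma \cite{Ma} proved the rationality of the finite quotient of $\M_S$ obtained by forgetting the marking.

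In this paper we determine the birational type of all these spaces but one.

\begin{theorem}\label{main}
Let $S$ be the N\'eron-Severi lattice of a complex K3 surface with finite automorphism group and Picard number at least three. If $S\not\cong U(12)\oplus A_1$, then $\M_S$ is rational.

In particular, every moduli space of Mori dream K3 surfaces of Picard number at least four is rational.
\end{theorem}

The theorem covers all fourteen families of \cite{ACR}, and eleven of the twelve spaces whose uniruledness was left open in \cite{Bar}. We do not decide whether $\M_{U(12)\oplus A_1}$ is rational, see Remark \ref{twelve}.

A dominant parametrization is not enough for our purpose. We must use only data which are canonically attached to the polarized surface, and we must control the quotient by the changes of coordinates. In each case we reduce to an iterated bundle acted on by a group which is triangular up to index two. Such quotients are rational by Proposition \ref{tower}. This extends the theorem of Miyata and Vinberg on triangular groups \cite{Miy,Vin1}, using the classical treatment of monomial involutions (cf.\ \cite{Haj}).

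The parametrizations are of three kinds.
\begin{enumerate}
\item For $68$ lattices we use Weierstrass equations and Tate's algorithm \cite{Tate} (Propositions \ref{weier} and \ref{weier2}). Other moduli spaces of elliptic K3 surfaces were shown to be rational in \cite{BPT}.
\item For $44$ lattices we find a basis consisting of a polarization of degree at most $8$ and of $(-2)$-curves which impose independent conditions on the equations (Proposition \ref{fortyfour}). Choosing the curves first and the surface afterwards is a standard approach to unirationality, see \cite{ACR,Rou,FHM}. Two more lattices are treated directly (Propositions \ref{u2d4} and \ref{s1}).
\item For three lattices of rank three, of determinants $128$, $162$ and $200$, we use a reducible curve of genus seven and the residual series of the polarization on it (Proposition \ref{binary}).
\end{enumerate}
Theorem \ref{main} is the union of these propositions. Apart from the classification, which we quote, the proofs are by hand.

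\section{Preliminaries}
All varieties are complex. Root lattices are negative definite, and a \emph{root} is a class of square $-2$.

\subsection{Linear systems}
We use the following standard facts, see \cite{SD} and \cite[Chapter 2]{Huy}.

\begin{theorem}\label{sd}
Let $X$ be a K3 surface.
\begin{enumerate}
\item Let $N\ne0$ be a class which is nef and big, or nef and primitive, or represented by a reduced connected curve. Then $h^1(N)=h^2(N)=0$.
\item Let $H$ be a primitive nef class with $H^2=2e$, $1\le e\le4$, having degree at least $e+1$ on every elliptic curve. Then $H$ is base point free, and $\bigoplus_mH^0(mH)$ is the quotient of a graded polynomial ring $\A$ by a regular sequence, as follows:
\[
\begin{array}{c|cccc}
e&1&2&3&4\\ \hline
\operatorname{Proj}\A&\pp(1,1,1,3)&\pp^3&\pp^4&\pp^5\\
\text{degrees of the equations}&6&4&2,3&2,2,2
\end{array}
\]
The model $\overline X\subset\operatorname{Proj}\A$ is obtained by contracting the curves of degree zero.
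\end{enumerate}
\end{theorem}

We put $V=\A_1$, so that $\dim V=e+2$. If $e=1$ we write $\overline X$ as $w^2=f$. We then denote by $\pi:X\to\pp^2$ the projection and by $\iota$ the covering involution. If moreover $H$ is ample, then $\iota(N)=(H\cdot N)H-N$ for every class $N$.

\subsection{The classification}
Let $a,b,c$ be roots with $a\cdot b=0$, $a\cdot c=1$ and $b\cdot c=2$. The following list is due to Nikulin and Vinberg \cite{Nik1,Nik2,Vin2}, see also \cite{ACL,ACR,Rou}.

\begin{theorem}\label{list}
The N\'eron-Severi lattices of rank at least three of K3 surfaces with finite automorphism group are the following.
\begin{enumerate}
\item The $67$ lattices $U\oplus Q$, where $Q$ is one of
\begin{gather*}
nA_1\ (1\le n\le8),\quad A_n\ (2\le n\le7),\quad A_1\oplus A_n\ (2\le n\le5),\quad A_2\oplus A_n\ (2\le n\le4),\\
2A_1\oplus A_2,\quad 2A_1\oplus A_3,\quad A_1\oplus2A_2,\quad 3A_2,\quad 2A_3,\\
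D_4\oplus nA_1\ (0\le n\le5),\quad D_4\oplus A_2,\quad D_4\oplus A_3,\quad D_5,\quad D_5\oplus A_1,\quad D_5\oplus A_2,\quad D_7,\\
2D_4\oplus nA_1,\ D_6\oplus nA_1,\ D_8\oplus nA_1\ (0\le n\le2),\quad D_8\oplus D_4,\\
E_6,\quad E_6\oplus A_1,\quad E_6\oplus A_2,\quad E_7,\quad E_7\oplus A_1,\quad E_7\oplus4A_1,\\
E_8\oplus nA_1\ (0\le n\le4),\quad E_8\oplus A_2,\quad E_8\oplus A_3,\quad E_8\oplus D_4,\quad E_8\oplus D_4\oplus A_1,\\
E_8\oplus D_6,\quad E_8\oplus E_7,\quad 2E_8,\quad 2E_8\oplus A_1.
\end{gather*}
\item In rank three, the $25$ further lattices
\begin{gather*}
S_{k,1,1}\cong U(k)\oplus A_1\ (k=4,5,6,7,8,10,12),\qquad S_{1,k,1}=\langle a,kb,c\rangle\ (k=2,3,4,5,6,9),\\
S_{1,1,k}=\langle a,b,kc\rangle\ (k=2,3,4,6,8),\qquad S'_{4,1,2}=\langle2a+c,b,2c\rangle,\\
S_1=(6)\oplus2A_1,\quad S_2=(36)\oplus A_2,\quad S_3=(12)\oplus A_2,\quad S_5=(4)\oplus A_2,\\
S_4=\left[\begin{smallmatrix}6&0&-1\\0&-2&1\\-1&1&-2\end{smallmatrix}\right],\qquad
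S_6=\left[\begin{smallmatrix}14&0&-1\\0&-2&1\\-1&1&-2\end{smallmatrix}\right].
\end{gather*}
\item In rank four, the $12$ further lattices
\begin{gather*}
V_1=(8)\oplus3A_1,\qquad V_2=(4)\oplus(-4)\oplus A_2,\qquad V_3=(4)\oplus A_3,\\
V_5,V_6,V_7=U(k)\oplus2A_1\ (k=2,3,4),\qquad V_9,V_{10},V_{11}=U(k)\oplus A_2\ (k=2,3,6),\\
V_{12}=\left[\begin{smallmatrix}0&3\\3&-2\end{smallmatrix}\right]\oplus A_2,\quad
V_{13}=\left[\begin{smallmatrix}2&-1&-1&-1\\-1&-2&0&0\\-1&0&-2&0\\-1&0&0&-2\end{smallmatrix}\right],\quad
V_{14}=\left[\begin{smallmatrix}12&-2&0&0\\-2&-2&-1&0\\0&-1&-2&-1\\0&0&-1&-2\end{smallmatrix}\right].
\end{gather*}
\item In rank at least five, the $14$ further lattices
\begin{gather*}
U(2)\oplus nA_1\ (3\le n\le7),\quad U(2)\oplus D_4,\quad U(2)\oplus2D_4,\quad U(3)\oplus2A_2,\\
U(4)\oplus3A_1,\quad U(4)\oplus D_4,\quad(6)\oplus2A_2,\quad(n)\oplus D_4\ (n=4,8,16).
\end{gather*}
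\end{enumerate}
\end{theorem}

The first summand of $V_{12}$ is printed with the opposite sign in \cite{ACR}. Our sign is the one which agrees with the table of $(-2)$-curves given there. Note also that $U\oplus E_7\oplus4A_1\cong U\oplus D_8\oplus3A_1$, that $S_{1,1,2}\cong(2)\oplus2A_1$, and that $U(2)\oplus nA_1\cong(2)\oplus(n+1)A_1$ for $n\ge1$.

\subsection{Moduli spaces}
Each lattice $S$ above has a unique primitive embedding in the K3 lattice, and the moduli space $\M_S$ of $S$-polarized K3 surfaces \cite{Dol} is irreducible, see \cite{Rou,Bar}. It is the quotient of the period domain of $S^\perp$ by the stable orthogonal group. After choosing a Weyl chamber of $S$, a very general point of $\M_S$ corresponds to a K3 surface $X$ with an isometry $S\to\NS(X)$ taking the chamber to the ample cone. We call this a \emph{very general $X$}. Its isomorphisms are required to respect the isometry.

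\begin{lemma}\label{compare}
Let a linear algebraic group $G$ act on an irreducible variety $P$. Suppose that an invariant open subset $P^\circ$ carries a smooth family of K3 surfaces with divisor classes indexed by $S$, whose isomorphism class is constant along orbits. If a very general $X$ occurs over exactly one orbit, then $\cc(\M_S)\cong\cc(P)^G$.
\end{lemma}

\begin{proof}
Since $P^\circ$ is connected, the classes give a primitive isometric embedding of $S$ on every fibre. We may shrink $P^\circ$ so that a fixed class in the chamber is ample on every fibre. The period map $P^\circ\to\M_S$ is an invariant morphism. By the Torelli theorem its very general fibre is one orbit. Hence it induces a birational map from the rational quotient \cite{Ros} of $P$ to $\M_S$.
\end{proof}

\subsection{Fields of invariants}
We call a linear algebraic group \emph{small} if it has a closed subgroup of index at most two which is isomorphic to a group of upper triangular matrices. A \emph{$G$-tower} is a $G$-variety obtained from a point by finitely many of the following operations:
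\begin{itemize}
\item passing to an equivariant affine bundle;
\item passing to a Grassmann bundle of an equivariant vector bundle;
\item passing to an equivariantly birational variety.
\end{itemize}
We will often use the slice method. If $P\dashrightarrow G/G_0$ is equivariant, with irreducible fibre $P_0$ over the base point, then $\cc(P)^G=\cc(P_0)^{G_0}$.

\begin{proposition}\label{tower}
If $G$ is small and $P$ is a $G$-tower, then $\cc(P)^G$ is purely transcendental over $\cc$.
\end{proposition}

\begin{proof}
Let $G'\subset G$ be triangular of index at most two, and let $\sigma\in G$ generate $G/G'$. Let $G_u$ be the unipotent radical and $\overline G=G/G_u$. The image $T$ of $G'$ in $\overline G$ is diagonalizable. We freely pass to invariant open subsets.

Let $\E\ne0$ be an equivariant vector bundle on a $G$-variety $B$. We may assume that $B$ has a linearized ample line bundle $L$. For large $n$ both $H^0(\E\otimes L^n)$ and $H^0(L^n)$ contain eigenvectors of $G'$. Their ratio is a rational section $s$ of $\E$ which is an eigenvector of $G'$, and so is fixed by $G_u$. The sections $s,\sigma s$ span an invariant subbundle. By induction we obtain:
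\begin{itemize}
\item[$(*)$] $\E$ has an invariant filtration whose quotients have rank at most two and are spanned by $G_u$-invariant rational sections.
\end{itemize}

\emph{Step 1: removing Grassmann bundles.} By $(*)$, a bundle $\E$ of rank at least $r$ has an equivariant quotient $\E'$ of rank $r$ or $r+1$. The variety $\Gr(r,\E)$ is birational to an affine bundle over $\Gr(r,\E')$. The latter is either $B$, or the quotient of the dual of $\E'$, minus its zero section, by $\gm$. In the second case we replace $G$ by $G\times\gm$ and pull back the later stages of the tower. Thus we may assume that every stage is an affine bundle. By $(*)$ we may also assume that its vector bundle of translations is spanned by $G_u$-invariant sections.

\emph{Step 2: the rational quotient $P/G_u$ is $\overline G$-birational to a representation.} Let $B'\to B$ be a stage of the tower. Assume inductively that $B/G_u$ is birational to a representation $W$. The stabilizer in $G_u$ of a general point of $B$ acts on the fibre of $B'$ by translations, through a linear subspace. These subspaces form a $G$-invariant subbundle. The quotient of $B'$ by this subbundle descends to $B/G_u$, because $B\dashrightarrow B/G_u$ has a rational section \cite{Ros}. Hence $B'/G_u$ is a $\overline G$-equivariant affine bundle over an invariant affine open subset of $W$.

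Since $\overline G$ is reductive, this affine bundle has an invariant section, and extensions of equivariant vector bundles split. So it is a direct sum of bundles spanned by pairs $s,\sigma s$ as above. A summand of rank two is the product of the base with the representation $\cc s\oplus\cc\sigma s$. A summand of rank one extends to an equivariant line bundle on $W$: take the double dual of an equivariant coherent extension. Such a bundle is given by a character. This completes the induction.

\emph{Step 3: the field $\cc(W)^{\overline G}$ is rational.} Choose coordinates on $W$ which are eigenvectors of $T$ and are permuted by $\sigma$ up to scalars. The field $\cc(W)^T$ is generated by the lattice of $T$-invariant Laurent monomials, and $\sigma$ acts on it with order at most two. A lattice with an involution is a direct sum of trivial, sign and regular lattices. Therefore $\cc(W)^T$ has algebraically independent generators which fall into blocks of the forms
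\[
x\mapsto\pm x,\qquad x\mapsto\lambda^2/x\quad(\lambda\in\cc^*),\qquad(x,y)\mapsto(y,x).
\]
Using $(x-\lambda)/(x+\lambda)$ in the second case and $x\pm y$ in the third, the action becomes diagonal. Its field of invariants is then generated by a lattice of monomials, hence is rational.
\end{proof}

\section{K3 surfaces with a Jacobian fibration}
Let $S=U\oplus Q$, where $Q=\bigoplus Q_i$ is a sum of irreducible root lattices. A very general $X$ has an elliptic fibration with a unique section. Its Weierstrass model is
\[
y^2=\Phi=x^3+b_2x^2+b_4x+b_6,\qquad b_i\in H^0(\pp^1,\oo(2i)),
\]
and is unique up to the group $G=H^0(\oo(4))\rtimes\GL_2$. The model has one singular point of type $Q_i$ for each $i$, lying over a point $t_i\in\pp^1$. Giving the polarization amounts to labelling the exceptional curves by the simple roots of $Q$.

We encode the labelling by means of Table \ref{local}. Let $t$ be a local coordinate at $t_i$. A \emph{local datum} of type $Q_i$ consists of the point $t_i$, a polynomial $\xi(t)$ of degree less than $\ell$, and the constants occurring in $\Phi_0$. Put $z=x-\xi(t)$. We say that $\Phi$ \emph{satisfies} the datum if
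\begin{equation}\label{cond}
\Phi-\Phi_0\in\cc[[t]]\,t^{k_2}z^2+\cc[[t]]\,t^{k_4}z+\cc[[t]]\,t^{k_6}.
\end{equation}

These are the normal forms of Tate's algorithm \cite{Tate}. Condition \eqref{cond} forces a singularity of type $Q_i$ or worse, and having exactly type $Q_i$ is an open condition. If the type is exactly $Q_i$, the local data satisfied by $\Phi$ correspond bijectively to the labellings of the exceptional curves:
\begin{itemize}
\item For $A_1$, $E_7$ and $E_8$ there is a unique datum.
\item For $A_n$ with $n\ge2$, for $D_{2k+1}$ and for $E_6$, the polynomial $\xi$ is unique. The datum chooses a square root of $\Phi_0-z^3$, and this separates the curves exchanged by the symmetry of the diagram.
\item For $D_4$ the datum orders the three roots of $\Phi$ in $\cc[[t]]$, which correspond to the three legs.
\item For $D_{2k}$ with $k\ge3$, two roots of $\Phi$ agree modulo $t^{k-1}$ but not modulo $t^k$. They correspond to the two short legs, and $\xi$ selects one of them.
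\end{itemize}
Under a change of coordinates, the coefficients of $\xi$ transform by affine maps depending on $t_i$. The constants in $\Phi_0$ transform by affine maps depending on $t_i$ and $\xi$. Hence the space $B$ of tuples of local data, with distinct points $t_i$, is a $G$-tower.

\begin{proposition}\label{weier}
The space $\M_{U\oplus Q}$ is rational for the $67$ lattices of Theorem \ref{list}(1).
\end{proposition}

\begin{proof}
Assume first that $Q$ is not $7A_1$, $8A_1$ or $D_4\oplus5A_1$. Adding the entries of Table \ref{local} over the summands of $Q$ gives
\[
\sum k_2\le5,\qquad\sum k_4\le9,\qquad\sum k_6\le13.
\]
The conditions \eqref{cond} prescribe successively $b_2$, $b_4$ and $b_6$ on subschemes of $\pp^1$ of these lengths, so they are independent. The polynomials $\Phi$ satisfying them thus form an affine bundle $P\to B$. Let $P^\circ$ be the open subset where the singularities are exactly the prescribed ones. By the discussion above, Lemma \ref{compare} applies. Fixing $t_1$ reduces $\GL_2$ to a Borel subgroup, and Proposition \ref{tower} gives the result.

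In the three remaining cases it suffices to prove independence over an invariant open subset of $B$ containing the data of a very general $X$. Write $Q=Q'\oplus sA_1$, where $(Q',s)$ is $(5A_1,2)$, $(5A_1,3)$ or $(D_4\oplus3A_1,2)$. There is a unique translation of $x$ by a quartic form after which $\xi=0$ for all summands of $Q'$, and $\alpha=0$ for $D_4$. Let $x=x_i$ be the positions of the other $s$ singular points.

The conditions for $Q'$ make $b_6$ divisible by the square of a quintic form. If some $x_i$ vanished, then $b_6$ would be a square and the fibration would have a second section. Hence we may restrict to the open set where all $x_i\ne0$.

The conditions for $Q'$ allow variations $\delta b_2,\delta b_4$ in spaces of dimensions $(n_2,n_4)=(5,4)$ if $Q'=5A_1$, and $(3,3)$ otherwise. Each space consists of the multiples of a fixed form which does not vanish at the remaining points. At such a point, the linear parts of the three conditions span the functionals
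\[
\delta b_2(t_i),\qquad\delta b_4(t_i),\qquad x_i\,\delta b_2'(t_i)+\delta b_4'(t_i).
\]
Since $n_2,n_4\ge s$ and $n_2+n_4\ge3s$, these $3s$ functionals are independent by Hermite interpolation.
\end{proof}

\begin{proposition}\label{weier2}
The space $\M_{U(2)\oplus2D_4}$ is rational.
\end{proposition}

\begin{proof}
The lattice is $2$-elementary with invariants $(10,6,0)$, so it is the sum of $U$ and the Nikulin lattice. A very general $X$ has a model $y^2=x(x^2+b_2x+b_4)$, and the polarization amounts to an ordering of the eight zeros of $b_4$, see \cite[\S4]{vGS}. The tuples $(t_1,\dots,t_8,b_2,b_4)$ with $b_4(t_i)=0$ form a $\GL_2$-tower. Fix $t_1$ and apply Lemma \ref{compare} and Proposition \ref{tower}.
\end{proof}

\section{Projective models with marked rational curves}

\subsection{Bases of rational curves}
Let $1\le e\le4$. Let $\Gamma$ be a disjoint union of ADE diagrams and at most one extended diagram, with an integer $d_i\ge0$ attached to each vertex. We denote by $S(e,\Gamma)$ the lattice with basis $H,R_1,\dots,R_n$, where the $R_i$ are roots with intersection graph $\Gamma$ and
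\[
H^2=2e,\qquad H\cdot R_i=d_i.
\]
Let $\Lambda$ be the span of the $R_i$, and call $H\cdot N$ the \emph{degree} of a class $N$. If $\Gamma$ has an extended component, let $F$ be its positive primitive isotropic vector and put $k=H\cdot F$. In that case we always assume that $k\ge e+1$, and that the highest root $\theta$ of each other component has degree less than $k$.

\begin{lemma}\label{chamber}
There is a chamber of $S(e,\Gamma)$ for which a very general $X$ has the following properties.
\begin{enumerate}
\item The class $H$ is nef. The classes of irreducible curves in $\Lambda$ are the $R_i$ and, if $F$ is defined, $F$ and the $F-\theta$.
\item Every other irreducible curve has class $\Delta=xH+\gamma$ with $x\ge1$ and $\gamma\in\Lambda$. Its degree is at least $ex$, unless $k=e+1$ and $\Delta=H-F$.
\item Every elliptic curve has degree at least $e+1$.
\end{enumerate}
\end{lemma}

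\begin{proof}
For any class $\Delta=xH+\gamma$ with $x\ge1$, expanding $\Delta^2$ gives
\begin{equation}\label{degree}
H\cdot\Delta=ex+\frac{\Delta^2-\gamma^2}{2x}.
\end{equation}
The lattice $\Lambda$ is negative semidefinite. So if $\Delta^2\ge-2$, then $H\cdot\Delta\ge ex$ unless $\Delta^2=-2$ and $\gamma^2=0$. In that case integrality forces $x=1$, and $\gamma=-yF$ with $yk=e+1$. Thus $k=e+1$, $\Delta=H-F$ and $H\cdot\Delta=e-1\ge0$.

Let $v$ generate $\Lambda^\perp$, with $v\cdot H>0$. The class $H+v$ has positive square and is positive on all roots with $x\ge1$. Perturb it slightly so that it is also positive on all $R_i$, and take the chamber containing it. The positive roots are then those with $x\ge1$ and the non-negative combinations of the $R_i$ and the $F-\theta$. Hence $H$ and $v$ are nef. The components of an effective divisor with class in $\Lambda$ are orthogonal to $v$, so they lie in $\Lambda$. This gives (1) and (2).

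By \eqref{degree}, an elliptic curve of degree at most $e$ would have $x=1$ and $\gamma=-yF$ with $yk=e$. This is impossible since $k>e$.
\end{proof}

In particular Theorem \ref{sd}(2) applies to $H$.

\subsection{A rationality criterion}
Call a vertex of $\Gamma$ a \emph{point}, a \emph{line} or a \emph{conic} if its degree is $0$, $1$ or $2$. We say that $(e,\Gamma)$ is \emph{simple} if $k\ge3$ whenever $F$ is defined, no two points are adjacent, and $\Gamma=\Gamma_0\sqcup\Gamma_1$ with the following properties.
\begin{itemize}
\item The vertices of $\Gamma_1$ are points, lines or, if $e=2$, isolated conics. They are ordered so that at most one edge joins each vertex to the earlier ones. If $e\ge3$, then $\Gamma_1$ is empty.
\item Either $\Gamma_0$ is a cycle or a connected ADE diagram, with at least two vertices, positive degrees and total degree at least $e+1$; or $\Gamma_0$ is empty, $e=1$, and the first two vertices of $\Gamma_1$ are two points or an adjacent point and line.
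\end{itemize}
Put
\[
D=\sum_{d_i>0}R_i+2\sum_{d_i=0}R_i.
\]

\begin{proposition}\label{criterion}
Let $S=S(e,\Gamma)$ with $(e,\Gamma)$ simple. Suppose that on a very general $X$:
\begin{enumerate}
\item if $\Gamma_0$ is a cycle, the corresponding fibre of $|F|$ is of type $I_n$;
\item $h^1(mH-D)=h^2(mH-D)=0$ for each degree $m$ of an equation of $\overline X$.
\end{enumerate}
Then $\M_S$ is rational.
\end{proposition}

\begin{proof}
By Lemma \ref{chamber}, the curves contracted by $H$ are the $R_i$ with $d_i=0$. So $\overline X$ has one node for each of them and is smooth elsewhere.

\emph{The curves.} Suppose that $\Gamma_0\ne\emptyset$. Let $C$ be a nodal curve with smooth rational components and dual graph $\Gamma_0$, and let $L$ be a line bundle on $C$ with degrees $d_i$. The pair $(C,L)$ is unique up to isomorphism. Indeed, no component carries more than three nodes, and the automorphisms of a cycle act transitively on line bundles of a given positive multidegree.

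Let $G_C$ be the group of automorphisms of $(C,L)$ preserving each component. The subgroup fixing all nodes has index at most two. It acts faithfully on the sum of the spaces of sections of $L$ on the components, and it preserves the flags given by the order of vanishing at a node. Thus $G_C$ is small. If $\Gamma_0=\emptyset$, let $G_C$ be trivial.

Put $G=\Aut(\A)\times G_C$. We build a $G$-tower $B$ by the following choices. If $\Gamma_0\ne\emptyset$, choose a linear map $V\to H^0(C,L)$ and, for $e=1$, an image of $w$ in $H^0(C,L^3)$. Then go through the vertices of $\Gamma_1$ in order, choosing in $\operatorname{Proj}\A$:
\begin{itemize}
\item for a point, a smooth point, lying on the earlier adjacent line if there is one;
\item for a line, a line passing through the earlier adjacent point, or through a chosen point of the earlier adjacent line, if there is one;
\item for a conic, a plane and a conic in it.
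\end{itemize}
Here a line in $\pp(1,1,1,3)$ is the graph of a cubic form on a line of $\pp^2$. Each choice is, birationally, a succession of Grassmann and affine bundles.

\emph{The equations.} Require an element of $\A_m$ to vanish on the chosen curves and to be singular at the chosen points. The curve $C$ imposes at most $h^0(C,L^m)$ conditions. A point imposes at most $4$ more, or $2$ if it lies on an earlier line. A line imposes at most $m+1$ more, or $m$ if it meets an earlier line, or $m-1$ if it contains an earlier point. A conic imposes at most $2m+1$. These bounds add up to
\[
mH\cdot D-\tfrac12D^2=\chi(mH)-\chi(mH-D).
\]
For the configuration of a very general $X$, the conditions say that the restriction to $X$ vanishes on $D$. Since $\A_m\to H^0(mH)$ is onto, hypothesis (2) shows that the bound is attained.

Hence the forms satisfying the conditions make up vector bundles $K_m$ on an invariant open subset of $B$ which contains the configuration of a very general $X$. For $e=1,2,4$ let $P$ be $\pp(K_6)$, $\pp(K_4)$, $\Gr(3,K_2)$ respectively. For $e=3$ choose $[q]\in\pp(K_2)$ and then a point of $\pp(K_3/qV)$. In all cases $P$ is a $G$-tower.

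Let $P^\circ$ be the open subset defined by the following conditions. The curve $C$ is embedded, the conics are smooth, and the chosen points are distinct and lie only on the prescribed curves. The equations define a surface in the smooth locus of $\operatorname{Proj}\A$ whose only singularities are nodes at the chosen points. Blowing up these nodes gives a family of K3 surfaces with classes $H,R_i$.

A very general $X$ occurs in this family. Its curves $R_i$ are determined by their classes. The presentation of $\bigoplus H^0(mH)$ is unique up to $\Aut(\A)$, and the identification with $(C,L)$ is unique up to $G_C$. By Lemma \ref{compare}, $\cc(\M_S)\cong\cc(P)^G$.

\emph{The group.} Suppose that $\Gamma_0\ne\emptyset$. We have $h^0(C,L)\ge\dim V-1$, and the irreducible representations of $G_C$ have dimension at most two. So $H^0(C,L)$ has a quotient representation $W$ of dimension $\dim V-1$ or $\dim V$. The group $G$ acts transitively on the surjections $V\to W$. The stabilizer $G_0$ of one of them is small, since its kernel has dimension at most one. Its lifts $V\to H^0(C,L)$ form an affine space, so the corresponding slice of $P$ is a $G_0$-tower.

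If $\Gamma_0=\emptyset$, fix instead the images in $\pp^2$ of the first two chosen objects. These are two points, or a point and a line through it. Their stabilizer is triangular, and again the slice is a tower. In both cases Proposition \ref{tower} applies.
\end{proof}

\subsection{The families of Table \ref{models}}

\begin{proposition}\label{fortyfour}
The space $\M_S$ is rational for the $44$ lattices of Table \ref{models}.
\end{proposition}

\begin{proof}
The table gives a basis which identifies each lattice with $S(e,\Gamma)$ for a simple pair. In parts (a), (b) and (c) the graph $\Gamma_0$ is the first component listed. In part (d) it is empty. We check the two hypotheses of Proposition \ref{criterion}.

If $\Gamma_0$ is a cycle, then $Q=F^\perp/F$ is one of $A_1,2A_1,3A_1,A_2,2A_2$. The Jacobian $J$ of $|F|$ has the same fibre types as $X$ and has N\'eron-Severi lattice $U\oplus Q$. The transcendental lattice of $X$ is a Hodge substructure of finite index in that of $J$ \cite[Chapter 11]{Huy}. So $J$ is very general in $\M_{U\oplus Q}$ when $X$ is very general. A general member of the family in Proposition \ref{weier} has multiplicative reducible fibres, because the coefficient of $z^2$ does not vanish at the $t_i$. This proves (1).

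For (2) put $N=mH-D$. We use Theorem \ref{sd}(1) and treat the four parts of the table in turn.

(a) Here $D=F$. Assume first that $k\le me$. Then $N$ is primitive, has positive degree, and $N^2=2m(me-k)\ge0$. It is positive on the $R_i$. For a curve $\Delta$ as in Lemma \ref{chamber}(2) we have $N\cdot\Delta\ge x(me-k)\ge0$. In the exceptional case $e\ge2$ and $N\cdot\Delta=m(e-1)-(e+1)\ge0$. Thus $N$ is nef.

The inequality $k\le me$ fails only for $S_{7,1,1}$ and $m=2$. There $N^2=-4$ and $N$ has degree $5$. Every curve has degree at least $3$, so an effective divisor of class $N$ would be irreducible, which is impossible. Hence $h^0(N)=h^2(N)=0$, and $\chi(N)=0$ gives $h^1(N)=0$.

(b) Here $e=1$, $H$ is ample and $d=H\cdot D\le5$. So $N=(6-d)H+\iota(D)$ is represented by a reduced connected curve.

(c) For $S_2$, $S_3$ and $V_7$ the class $H$ is ample, and $N$ equals respectively
\[
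(2H-R_1)+(2H-R_2),\qquad2H+\sum_{i=1}^2(H-R_i),\qquad H+\sum_{i=1}^3(H-R_i).
\]
The classes in brackets are distinct roots whose degree is the least positive degree in the lattice, so they are irreducible. In the first case they meet. Thus $N$ is represented by a reduced connected curve.

For $V_1$ and $U(4)\oplus3A_1$ write $F=R_1+R_2$. Let $E$ be the vertex of degree zero and put $H'=H-E$. Then $H'^2=2$, and $H'$ has degree $2$ on all vertices. Lemma \ref{chamber}, applied with $H'$ in place of $H$, gives the same chamber and shows that $H'$ is ample and base point free. The class $N$ equals respectively
\[
2H'+(H-R_1)+(H-R_2),\qquad H'+(H-R_3)+(2H-F-E).
\]
The classes in brackets are distinct roots of $H'$-degree $2$, and all $H'$-degrees are even. We conclude as before.

(d) For $(2)\oplus nA_1$ the class $N$ is twice that of the fixed locus of $\iota$. This locus is an irreducible curve of genus $10-n\ge2$ by \cite[Theorem 4.2.2]{Nik1}. So $N$ is nef and big.

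Suppose that $\Gamma$ consists of a line $R$ joined to $j\le3$ points $E_i$. Then $\overline R=\iota(R)=H-R-\sum E_i$ is irreducible, and
\[
N=4H+R+2\overline R,\qquad N\cdot R=8-2j,\qquad N\cdot\overline R=3-j.
\]
Suppose finally that $\Gamma$ consists of a point $E$ joined to $j$ lines $R_i$, with $2\le j\le4$. Then $\overline R_i=\iota(R_i)=H-R_i-E$, and
\[
N=(6-j)H+(j-2)E+\sum\overline R_i,\qquad N\cdot E=4-j,\qquad N\cdot\overline R_i=2.
\]
In both cases $N$ is nef and big.
\end{proof}

\section{The remaining families}

\subsection*{The family $U(2)\oplus D_4$}

\begin{proposition}\label{u2d4}
The space $\M_{U(2)\oplus D_4}$ is rational.
\end{proposition}

\begin{proof}
In the notation of Section \ref{tables}, the class $H=u-\theta$ identifies the lattice with $S(1,\tilde D_4(1;0,0,0,0))$, where $k=2$. By Lemma \ref{chamber} the contracted curves are the four legs and $H-F$. They are disjoint and each meets the central curve. So the branch sextic has exactly five nodes. They lie on a line, which is therefore a component of the sextic.

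Thus Lemma \ref{compare} applies to the $\GL_3$-tower obtained by choosing a line, five ordered points on it, and a quintic through these points. Fix the line and the first point, and apply Proposition \ref{tower}.
\end{proof}

\subsection*{The family $S_1$}

\begin{proposition}\label{s1}
The space $\M_{S_1}$ is rational.
\end{proposition}

\begin{proof}
The class $H=u-\theta_1-\theta_2$ identifies $S_1$ with $S(1,A_1(2)\sqcup A_1(2))$. It is ample and all degrees are even. Hence the roots
\[
B_1=R_1,\qquad B_2=2H-R_2,\qquad B_3=H-R_1+R_2,
\]
which have degree $2$, are irreducible. None of the $\iota(B_i)$ is among them, so $B_i$ maps isomorphically onto a conic $q_i=0$. Their sum has class $3H$ and is not $\iota$-invariant, so it is cut out by $w-g$ for a cubic form $g$. After rescaling, $X$ has the equation
\[
w^2=g^2+q_1q_2q_3,\qquad B_i=\{q_i=0,\ w=g\}.
\]
Lemma \ref{compare} applies to the vector space of tuples $(q_1,q_2,q_3,g)$. The group is the product of $\GL(V)$ with the torus of rescalings $(\lambda_1,\lambda_2,\lambda_3,\mu)$ such that $\lambda_1\lambda_2\lambda_3=\mu^2$.

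The Laplace operator of a nondegenerate $q_1$ is a surjection $\Sym^3V\to V$. Applied to $g$ it defines a line, which in general is transversal to the conic $q_1=0$. The group acts transitively on pairs formed by $q_1$ and a transversal line, with small stabilizer. The slice is an open subset of a vector space, so Proposition \ref{tower} applies.
\end{proof}

\subsection*{The families $S_{1,1,8}$, $S_{1,9,1}$ and $S_{10,1,1}$}
These lattices are $S(3-j,\tilde A_1(4,4+j))$ for $j=0,1,2$ respectively. The bases are as follows, where $F=R_1+R_2$:
\[
\begin{array}{llll}
j=0:&H=a+F-2b,&R_2=b,&F=8(b+c);\\
j=1:&H=a+F-2c,&R_2=c,&F=9(b+c);\\
j=2:&H=u-3\theta,&R_2=\theta.&
\end{array}
\]
By Lemma \ref{chamber} the class $H$ is ample. Hypothesis (2) of Proposition \ref{criterion} fails, so we replace the fibre $R_1+R_2$ by another curve.

The class $R_3=H-R_1+R_2$ is a root with $R_3\cdot R_1=8$ and $R_3\cdot R_2=j$. It is irreducible. Indeed, its unique component outside $\Lambda$ has class $R_3-\gamma$ with $\gamma\in\Lambda$ effective, and
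\[
(R_3-\gamma)^2=-2-2R_3\cdot\gamma+\gamma^2<-2\qquad\text{if }\gamma\ne0.
\]
The curve $C=R_1+R_3$ has class $H+R_2$ and arithmetic genus $7$. It carries the Cartier divisor $\mathfrak d=R_2|_C$, of bidegree $(2,j)$, and
\[
L:=H|_C=\omega_C(-\mathfrak d).
\]
Since $h^0(-R_2)=h^1(-R_2)=0$, restriction identifies $V$ with $H^0(C,L)$. By Riemann-Roch $h^0(\oo_C(\mathfrak d))=1$, so $L$ determines $\mathfrak d$.

\begin{lemma}\label{j01}
For $j=0,1$ the map $\Sym^mV\to H^0(C,L^m)$ is onto for each degree $m$ of an equation of $X$.
\end{lemma}

\begin{proof}
We must show that $h^1(N)=0$ for $N=mH-C=(m-1)H-R_2$. Every curve has degree at least $3$. For $j=0$ this is Lemma \ref{chamber}. For $j=1$, by \eqref{degree} a curve of degree $2$ would have class $H+yF\pm R_1$, whose degree $4+9y\pm4$ is never $2$.

If $j=0$ and $m=2$, then $N$ has degree $2$ and $\chi(N)=0$, so all its cohomology vanishes. In the other two cases $(H^2,H\cdot N,N^2)$ is $(6,8,6)$ or $(4,7,4)$. Let $\Delta$ be a $(-2)$-curve, and put $\delta=H\cdot\Delta$ and $\nu=N\cdot\Delta$. The Gram determinant of $H,N,\Delta$ is respectively
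\[
56+16\delta\nu-6\nu^2-6\delta^2,\qquad66+14\delta\nu-4\nu^2-4\delta^2.
\]
It is non-negative by the Hodge index theorem. As $\delta\ge3$, this forces $\nu\ge0$. Thus $N$ is nef and big.
\end{proof}

For $j=2$ we need a linear description of $w|_C$. We have $\iota(R_i)=4H-R_i$ for $i=1,3$, so $\pi$ maps $C$ birationally onto a plane octic $Y$. The algebra $\oo_C$ is locally generated by $1,w$ as an $\oo_Y$-module. Hence $\oo_C/\oo_Y$ is locally cyclic, of length $21-7=14$. Its annihilator is the conductor $\mathfrak c$. It follows that $\oo_C/\mathfrak c$ is locally free over $\oo_Y/\mathfrak c$ with basis $1,w$. Since $w^2\in\oo_Y$, the elements of trace zero are the multiples of $w$. Put
\[
K=\ker\Bigl(H^0(C,L^3)\xrightarrow{\ \operatorname{tr}\ }H^0\bigl((\oo_Y/\mathfrak c)(3)\bigr)\Bigr).
\]
This space depends only on $(C,L)$ and contains $w|_C$. The product of two elements of $K$ lies in $H^0(Y,\oo(6))=\Sym^6V$.

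\begin{lemma}\label{j2}
For $j=2$ the trace map above is onto, that is, $\dim K=18-14=4$.
\end{lemma}

\begin{proof}
Let $B=\{w=0\}\subset X$. It is a smooth plane sextic of class $3H$. The map $g\mapsto wg$ embeds $K$ in the space of sextic forms vanishing on the divisor $C|_B$. By Riemann-Roch on $B$,
\[
\dim K\le1+h^0(B,6H-C)=4+h^0(B,C-3H).
\]
Suppose that $(C-3H)|_B$ is represented by an effective divisor $\mathfrak e$. Since $\iota$ fixes $B$ pointwise, $2C|_B\sim8H|_B$. So $2\mathfrak e$ is cut out by a conic.

Assume that the conic is reduced. Then $B$ cuts an even divisor on each of its components. At the common point of two lines this holds because the total degree is even. The preimage of a component therefore splits, giving a $(-2)$-curve of degree at most $2$. But $H$, $R_1-2H$, $R_3-2H$ is an orthogonal basis of $\NS(X)$, with squares $2,-10,-10$. So a root of degree $2x$ satisfies $x^2\equiv-1\pmod5$, a contradiction.

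If the conic is a double line, then $(C-4H)|_B$ is trivial. However $H^0(X,C-4H)=0$, since this non-zero class has degree zero. Also $H^1(X,C-7H)=0$, since $7H-C=\iota(R_2)$ is irreducible. Hence $H^0(B,C-4H)=0$, again a contradiction.
\end{proof}

\begin{proposition}\label{binary}
The spaces $\M_{S_{1,1,8}}$, $\M_{S_{1,9,1}}$ and $\M_{S_{10,1,1}}$ are rational.
\end{proposition}

\begin{proof}
\emph{The parameter space.} Let $R,R'$ be two projective lines and let $G=\Aut(R)\times\Aut(R')$. Let $\mathcal H\subset\operatorname{Hilb}^8(R\times R')$ be the open set of subschemes $Z$ which embed in both factors. Gluing $R$ and $R'$ along $Z$ gives a curve $C$ with planar singularities.

Let $P_0$ be the variety of pairs $(Z,\mathfrak d)$, where $\mathfrak d$ is an effective Cartier divisor of bidegree $(2,j)$ on $C$. It is smooth over $\mathcal H$, and the divisors avoiding $Z$ are dense in it. So it is irreducible and birational to
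\[
\mathcal H\times\Sym^2R\times\Sym^jR'.
\]
The line bundle $L=\omega_C(-\mathfrak d)$ is $G$-equivariant. We restrict to the open set where $V=H^0(C,L)$ has its minimal dimension $5-j$.

For $j=0,1$ we also require the conclusion of Lemma \ref{j01}. If $j=0$, then $C$ lies on a unique quadric, and we let $P\to P_0$ be the projective bundle of cubics containing $C$ modulo that quadric. If $j=1$, we let $P$ be the projective bundle of quartics containing $C$.

For $j=2$ we require that $L$ map $C$ birationally onto a plane octic $Y$, and that $\oo_C/\oo_Y$ be locally cyclic. These conditions are open. Where they hold, the schemes defined by $\mathfrak c$ form a flat family, so the trace is a map of vector bundles. We require it to be onto, and put $P=\pp(K)$. A point $[g]\in P$ defines the double plane $w^2=f$ with $f|_C=g^2$. The curve $C$ maps to this surface by $w=g$.

In each case let $P^\circ$ be the open set where the surface is smooth and $C$ is embedded. The class $H$ and the two components of $C$ define a polarization by $S$. By Lemmas \ref{j01} and \ref{j2}, a very general $X$ occurs over $P^\circ$. It determines $C$, $L$, $\mathfrak d$ and the point of the fibre, so it occurs over one orbit. Thus $\cc(\M_S)\cong\cc(P)^G$.

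\emph{Rationality.} Fix the two points of $\mathfrak d$ on $R$. This reduces $\Aut(R)$ to the image of the group $G_1\subset\GL_2$ of monomial matrices, which is small.

If $j=1$, fix also the point of $\mathfrak d$ on $R'$. This reduces $\Aut(R')$ to the group of the affine line. A general $Z$ is the graph of a map from a divisor of degree $8$ on $R$ to this affine line. Such graphs form an affine bundle over $\pp^8$. So the slice is a tower for a small group, and we are done.

Let $j=0$ or $2$. Put $W=H^0(R,\oo(4))$ and $W'=H^0(R',\oo(1))$. A general $Z$ is the base locus of a unique pencil of curves of bidegree $(4,1)$. This identifies $\mathcal H$ birationally with $\Gr(2,W\otimes W')$. For a general pencil $\Pi$, the map $\Pi\otimes W'^*\to W$ is injective. Its image is a hyperplane $W_0\subset W$, and the decomposable tensors form a smooth quadric in $\pp(W_0)$ with a distinguished ruling. It follows that $\Aut(R')$ acts generically freely on $\mathcal H$. The quotient is birational to the space of triples
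\[
(W_0,q,\delta),\qquad q\in\Sym^2W_0^*,\quad\delta\in\textstyle\bigwedge^4W_0^*,\quad\delta^2=\det q,
\]
modulo the action of $\gm$ with weights $1,2$ on $q,\delta$.

The coefficient of the middle monomial is a linear form $l$ on $W$ which is an eigenvector of $G_1$. It restricts to a non-zero form on a general $W_0$. For general $q$, the polynomial $\det(q+\lambda l^2)$ has degree one in $\lambda$. Hence $(q,\delta)\mapsto(q\bmod l^2,\delta)$ is birational. It identifies the space of triples with a $(G_1\times\gm)$-equivariant vector bundle over $\pp(W^*)$.

The factor $\Sym^jR'$ and the bundle $P\to P_0$ are projectivizations of vector bundles which are equivariant for $\Aut(R')$. As this group acts generically freely, they descend to its quotient. So $\cc(P)^G$ is the field of invariants of a $(G_1\times\gm)$-tower, and Proposition \ref{tower} applies.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
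Propositions \ref{weier}, \ref{weier2}, \ref{fortyfour}, \ref{u2d4}, \ref{s1} and \ref{binary} treat $67+1+44+1+1+3=117$ lattices. The only lattice of Theorem \ref{list} not among them is $S_{12,1,1}$.\qed

\begin{remark}\label{twelve}
The lattice $S_{12,1,1}=U(12)\oplus A_1$ is $S(3,\tilde A_1(6,6))$. Here $\chi(2H-F)=-10$, so Proposition \ref{criterion} does not apply. The analogue of the curve $C$ has genus $9$ and $\chi(2H-C)=-2$, so Lemma \ref{j01} fails as well. The rationality of this moduli space remains open.
\end{remark}

\section{Tables}\label{tables}
Table \ref{local} lists the local data of Section 2, and Table \ref{models} lists the bases used in Proposition \ref{fortyfour}. The notation is the following.
\begin{itemize}
\item In $(n)\oplus\cdots$ the vector $u$ generates the first summand. In $U(k)\oplus\cdots$ it is the sum of the two standard isotropic generators, one of which is $F$.
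\item The highest roots of the irreducible root summands are $\theta_1,\theta_2,\dots$, and $\theta=\theta_1$. In $D_4$, the vector $\omega$ is three times the central simple root plus twice the other three.
\item For a Gram matrix in Theorem \ref{list}, the basis is $x_0,x_1,\dots$.
\item In $S_{1,k,1}$ and $S_{1,1,k}$ we put $F=k(b+c)$. In $S'_{4,1,2}$ we put $F=2(b+c)$. In $V_1$ we put $F=u-2\theta_1$. In $V_2$ the vector $F$ is the sum of the generators of $(4)$ and $(-4)$. In $V_{12}$ we put $F=x_0$.
\item The degrees $d_i$ follow the name of the diagram. For $D_4$ and $\tilde D_4$ the central vertex comes first.
\item If the last column is empty, the $R_i$ are the simple roots of the root summands, together with $F-\theta_1$ when $\Gamma$ has an extended component.
\end{itemize}

\begin{table}[ht]
\caption{Local data.}\label{local}
\begin{tabular}{lcll}
\toprule
Type&$\ell$&$(k_2,k_4,k_6)$&$\Phi_0$\\ \midrule
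$A_1$&$1$&$(0,1,2)$&$z^3$\\
$A_{2k-1}$, $k\ge2$&$k$&$(1,k,2k)$&$z^3+(\alpha z)^2$\\
$A_{2k}$, $k\ge1$&$k$&$(1,k+1,2k+1)$&$z^3+(\alpha z+\beta t^k)^2$\\
$D_4$&$1$&$(2,3,4)$&$(z-\alpha t)(z-\beta t)(z-\gamma t)$\\
$D_{2k}$, $k\ge3$&$k$&$(1,k,2k)$&$z^3$\\
$D_{2k+1}$, $k\ge2$&$k$&$(1,k+1,2k+1)$&$z^3+(\alpha t^k)^2$\\
$E_6$&$2$&$(2,3,5)$&$z^3+(\alpha t^2)^2$\\
$E_7$&$2$&$(2,3,5)$&$z^3$\\
$E_8$&$2$&$(2,4,5)$&$z^3$\\ \bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\small
\caption{Bases $H,R_i$ for $44$ lattices.}\label{models}
\begin{tabular}{lllcll}
\toprule
&$S$&$H$&$e$&$\Gamma$&$R_i$\\ \midrule
(a)&$S_{4,1,1}$&$u-\theta$&$3$&$\tilde A_1(2,2)$&\\
&$S_{k,1,1}$, $5\le k\le8$&$u-2\theta$&$k-4$&$\tilde A_1(4,k-4)$&\\
&$S_{1,3,1}$&$a+F$&$2$&$\tilde A_1(1,2)$&$c,\ F-c$\\
&$S_{1,k,1}$, $k=4,5,6$&$a+F-c$&$k-3$&$\tilde A_1(3,k-3)$&$c,\ F-c$\\
&$S_{1,1,k}$, $k=3,4,6$&$a+F-b$&$k-2$&$\tilde A_1(2,k-2)$&$b,\ F-b$\\
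&$S'_{4,1,2}$&$2a+c+F$&$1$&$\tilde A_1(2,2)$&$b,\ F-b$\\
&$V_2$&$u-\theta$&$1$&$\tilde A_2(1,1,2)$&\\
&$V_{10}$&$u-\theta$&$2$&$\tilde A_2(1,1,1)$&\\
&$V_{11}$&$u-2\theta$&$2$&$\tilde A_2(2,2,2)$&\\
&$V_{12}$&$x_0+x_1-\theta$&$1$&$\tilde A_2(1,1,1)$&\\ \midrule
(b)&$S_4$&$x_0-2x_1-2x_2$&$1$&$A_2(2,1)$&$x_1,\ x_2$\\
&$S_5$&$u-\theta$&$1$&$A_2(1,1)$&\\
&$S_6$&$x_0-3x_1-3x_2$&$1$&$A_2(3,2)$&$x_1,\ x_2$\\
&$V_6$&$u-\theta_1-\theta_2$&$1$&$\tilde A_1(2,1)\sqcup A_1(1)$&$\theta_1,\ F-\theta_1,\ F-\theta_2$\\
&$V_{13}$&$x_0$&$1$&$A_3(1,1,1)$&$-x_1,\ x_0+x_2,\ -x_3$\\
&$V_{14}$&$x_0-4x_1+4x_2-3x_3$&$1$&$A_3(2,1,2)$&$x_1,\ -x_2,\ x_3$\\
&$(16)\oplus D_4$&$u-\omega-\theta$&$1$&$D_4(1;1,1,1)$&\\
&$(6)\oplus2A_2$&$u-\theta_1-\theta_2$&$1$&$A_2(1,1)\sqcup A_2(1,1)$&\\
&$U(3)\oplus2A_2$&$u-\theta_1-\theta_2$&$1$&$\tilde A_2(1,1,1)\sqcup A_2(1,1)$&\\ \midrule
(c)&$S_2$&$u-4\theta$&$2$&$A_2(4,4)$&\\
&$S_3$&$u-2\theta$&$2$&$A_2(2,2)$&\\
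&$V_7$&$u-\theta_1-\theta_2$&$2$&$\tilde A_1(2,2)\sqcup A_1(2)$&\\
&$V_1$&$u-\theta_1-\theta_2$&$2$&$\tilde A_1(2,2)\sqcup A_1(0)$&$\theta_2,\ F-\theta_2,\ \theta_3$\\
&$U(4)\oplus3A_1$&$u-\theta_1-\theta_2$&$2$&$\tilde A_1(2,2)\sqcup A_1(2)\sqcup A_1(0)$&\\ \midrule
(d)&$(2)\oplus nA_1$, $2\le n\le8$&$u$&$1$&$nA_1(0)$&\\
&$S_{1,2,1}$&$a+F$&$1$&$A_2(0,1)$&$a,\ c$\\
&$V_9$&$u-\theta$&$1$&$A_3(0,1,0)$&$F-\theta$, a simple root, $H-F$\\
&$(4)\oplus D_4$&$u-\theta$&$1$&$D_4(1;0,0,0)$&\\
&$V_3$&$u-\theta$&$1$&$A_3(1,0,1)$&\\
&$(8)\oplus D_4$&$u-\omega$&$1$&$D_4(0;1,1,1)$&\\
&$U(4)\oplus D_4$&$u-\omega$&$1$&$\tilde D_4(0;1,1,1,1)$&\\ \bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
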